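# Every cycle is induced: a short proof of the local-global principle for the Baum–Connes conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baum, Millington and Plymen proved that the Baum–Connes conjecture with coefficients passes to ascending unions of open subgroups, and deduced a local-global principle for adelic groups. We prove the union theorem directly from the definition of the assembly map. The key observation is that a Kasparov module averaged with a cutoff function is already induced from every sufficiently large open subgroup.

## 1. Introduction

Groups are second countable, locally compact and Hausdorff. For a $G$-$C^*$-algebra $A$, let
$$\mu_G\colon K_*^{\rm top}(G;A)\to K_*(A\rtimes_r G)$$
be the assembly map [BCH]. We say that $G$ *satisfies BCC* if $\mu_G$ is bijective for every $A$.

**Theorem A.** *Let $G$ be the union of open subgroups $G_1\subset G_2\subset\cdots$, and fix a $G$-$C^*$-algebra $A$. If every $\mu_{G_n}$ is injective, so is $\mu_G$. If every $\mu_{G_n}$ is surjective, so is $\mu_G$.*

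**Theorem B.** *Let $\mathbf G$ be a linear algebraic group over a global field $k$ with adele ring $\mathbb A$. If $\mathbf G(k_v)$ satisfies BCC for every place $v$, then so does $\mathbf G(\mathbb A)$.*

### Previous proofs

Theorem A for bijectivity and Theorem B are Theorems 1.1 and 1.2 of Baum, Millington and Plymen [BMP]. They build a universal proper space out of probability measures. They then prove that $K^{\rm top}_*(G;A)\cong\varinjlim K^{\rm top}_*(G_n;A)$, using a double direct limit and the compression isomorphism of Chabert and Echterhoff [CE].

The shortest earlier proof I know is due to Meyer and Nest [MN, Theorem 10.4]. It also covers the strong Baum–Connes conjecture, which is not treated here, and it has been adapted to étale groupoids [BP]. Its brevity rests on a substantial theory:

- the triangulated structure of $KK^G$;
- the existence of a Dirac morphism, obtained from Brown representability, and its behaviour under restriction;
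- the identification of the resulting localisation map with $\mu_G$.

### What is new

The contribution is the proof, which rests on two observations.

1. There is no need to compute $\varinjlim K^{\rm top}_*(G_n;A)$. It is enough that this group maps *onto* $K^{\rm top}_*(G;A)$.
2. This surjectivity can be read off from the usual formula for making a Fredholm operator invariant. Because the cutoff function has compact support, the averaged operator is block diagonal over $G/G_n$ for large $n$ (Lemma 2).

The proof of Theorem A therefore needs no model of $\underline EG$, no compression isomorphism, no Kasparov products and no localisation theory. Theorem B follows as in [BMP], using the earlier theorem of [CE] on finite direct products, which I quote and do not reprove.

Averaging and induction of cycles are classical constructions; see [K], [CE] and [M]. Lemma 3 and formula (4) correspond to Lemma 6.1 and Theorem 4.1 of [BMP]. Both are proved directly below, and no result of [BMP] or [MN] is used.

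## 2. Standard definitions

We work in degree $0$. For degree $1$, replace $A$ by $C_0(\mathbb R,A)$. Hilbert modules are graded and countably generated. We fix a left Haar measure on $G$, with modular function $\Delta$, and restrict both to open subgroups.

### Cycles

A *$G$-space* will mean a second countable locally compact Hausdorff space $X$ with a proper $G$-action and compact quotient. It has a *cutoff function*, that is, a function $c\in C_c(X)$ with $c\ge0$ and $\int_G g(c)^2\,dg=1$ pointwise, where $g(c)(x)=c(g^{-1}x)$.

A *$G$-cycle* $z=(X,\mathcal E,F)$ consists of a $G$-space $X$ and an equivariant Kasparov $(C_0(X),A)$-module $(\mathcal E,F)$ in which $C_0(X)$ acts nondegenerately and $F$ is $G$-invariant. A *homotopy* is a cycle with coefficients in $C([0,1],A)$.

**Averaging.** *The group $KK^G(C_0(X),A)$ is the group of homotopy classes of cycles on $X$. The class of any Kasparov module $(\mathcal M,T)$ is represented by the cycle*
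$$\mathcal E=\overline{C_0(X)\mathcal M},\qquad F=\int_G g(c)\,g(T)\,g(c)\,dg. \tag{1}$$

We recall the proof of this standard fact. On vectors in $C_c(X)\mathcal M$ the integrand has compact support. Since $\xi\mapsto(g(c)\xi)_{g\in G}$ is an isometry into $L^2(G,\mathcal M)$, we have $\|F\|\le\|T\|$. The operator $F$ is invariant, and its adjoint is given by the same formula with $T^*$.

Regard $f\in C_c(X)$ as an operator $\mathcal M\to\mathcal E$. Then
$$Ff-fT=\int_G g(c)\bigl(g(T)\,g(c)f-g(c)f\,T\bigr)\,dg$$
is compact, because the integrand is a norm continuous, compactly supported family of compact operators. The same holds for $F^*f-fT^*$. Hence $(\mathcal M\oplus\mathcal E,T\oplus F)$ is a Kasparov module for $M_2(C_0(X))$. Rotating one corner into the other gives $[\mathcal M,T]=[\mathcal E,F]$, as in [M, Lemma 3.3].

Formula (1) applies to homotopies as well. If an endpoint is already a cycle, the straight line from $T$ to $F$ joins it to its average through cycles. This proves the claim.

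### Topological K-theory

By definition, $K^{\rm top}_0(G;A)$ is the direct limit of $KK^G(C_0(X),A)$ over the $G$-compact subsets $X\subset\underline EG$. Every $G$-space maps equivariantly to $\underline EG$, uniquely up to homotopy. So every $G$-cycle $z$ has a class $[z]\in K_0^{\rm top}(G;A)$, which is unchanged by homotopy and by push-forward along $G$-maps. Every class has this form.

### Assembly

Let $\mathcal E\rtimes G$ be the Hilbert $A\rtimes_rG$-module obtained by completing $C_c(G,\mathcal E)$. Its operations, for $a\in C_c(G,A)$ and $b\in C_c(G,C_0(X))$, are
$$
\begin{aligned}
\langle\xi,\eta\rangle(t)&=\int_G s^{-1}\bigl(\langle\xi(s),\eta(st)\rangle\bigr)\,ds, &
(\xi a)(t)&=\int_G\xi(s)\,s\bigl(a(s^{-1}t)\bigr)\,ds,\\
(b\xi)(t)&=\int_G b(s)\,s\bigl(\xi(s^{-1}t)\bigr)\,ds, &
(\tilde F\xi)(t)&=F\bigl(\xi(t)\bigr).
\end{aligned}\tag{2}
$$
For any cutoff function $c$, the function $p(s)=\Delta(s)^{-1/2}\,c\,s(c)$ is a projection in $C_c(G,C_0(X))$, and
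$$\mu_G[z]=\bigl[\,p(\mathcal E\rtimes G),\ p\tilde Fp\,\bigr]\in KK(\mathbb C,A\rtimes_rG)=K_0(A\rtimes_rG).$$

Let $H\subset G$ be an open subgroup. Decomposing $L^2(G)$ over the cosets $Hg$ splits the regular representation of $C_c(G,A)$, restricted to $C_c(H,A)$, into faithful regular representations for $H$. So extension by zero gives an embedding
$$\iota\colon A\rtimes_rH\hookrightarrow A\rtimes_rG.$$

## 3. Induced cycles

Let $H\subset G$ be an open subgroup and $z=(X,\mathcal E,F)$ a $G$-cycle. An *$H$-tile* of $z$ is an open $H$-invariant set $Y\subset X$ such that:

1. the translates $gY$, for $gH\in G/H$, are pairwise disjoint and cover $X$;
2. $F$ commutes with the characteristic function $1_Y$.

The first condition makes $Y$ closed, so $1_Y$ acts on $\mathcal E$ as a projection. It also gives $Y/H\cong X/G$. Thus $(Y,\,1_Y\mathcal E,\,F|_{1_Y\mathcal E})$ is an $H$-cycle, and we say that $z$ is *induced* from it.

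**Lemma 1.** *Every $H$-cycle $w$ induces a $G$-cycle $\operatorname{Ind}w$, unique up to isomorphism. The formula $I_H^G[w]=[\operatorname{Ind}w]$ defines a homomorphism $K_0^{\rm top}(H;A)\to K_0^{\rm top}(G;A)$. For open subgroups $H\subset L\subset G$, we have $I_L^GI_H^L=I_H^G$.*

*Proof.* Let $w=(Y,\mathcal E_0,F_0)$. Any cycle induced from $w$ has
$$X=G\times_HY,\qquad \mathcal E=\bigoplus_{gH\in G/H}g\mathcal E_0 .$$
For $\xi,\eta\in\mathcal E_0$, $a\in A$ and $f\in C_0(X)$, equivariance forces
$$
\begin{aligned}
\langle g\xi,g\eta\rangle&=g(\langle\xi,\eta\rangle), & (g\xi)a&=g\bigl(\xi\,g^{-1}(a)\bigr),\\
f\cdot g\xi&=g\bigl(g^{-1}(f)|_Y\,\xi\bigr), & F(g\xi)&=g(F_0\xi).
\end{aligned}\tag{3}
$$
This proves uniqueness.

For existence, let $g\mathcal E_0$ be the fibre of $G\times_H\mathcal E_0$ over the point $gH$ of the countable set $G/H$, and take (3) as the definition. The formulas do not depend on the coset representative, because $w$ is $H$-equivariant. The action of $G$ is isometric. It is continuous because the open subgroup $gHg^{-1}$ acts continuously on $g\mathcal E_0$. Each $f\in C_c(X)$ kills all but finitely many summands, so $[F,f]$, $f(F^2-1)$ and $f(F-F^*)$ are compact. Hence $(X,\mathcal E,F)$ is a $G$-cycle.

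The construction respects direct sums, homotopies and push-forward along $H$-maps, so it defines $I_H^G$. Transitivity holds because an $H$-tile of an $L$-tile is an $H$-tile. ∎

The next lemma is the main step.

**Lemma 2.** *For every $x\in K_0^{\rm top}(G;A)$ there is a compact set $S\subset G$ such that $x$ lies in the image of $I_H^G$ for every open subgroup $H\supset S$.*

*Proof.* Represent $x$ by a cycle $(X,\mathcal E,F)$ of the form (1). The set
$$S=\{g\in G:\ g\operatorname{supp}c\cap\operatorname{supp}c\neq\emptyset\}$$
is compact by properness. Given $H\supset S$, put $Y=H\cdot\{c>0\}$.

The translates of $Y$ cover $X$, since $c$ does not vanish identically on any orbit. If $gY$ meets $Y$, then $g\in HSH=H$. So the first condition for a tile holds.

Each $g(c)$ vanishes outside $gY$. Hence $1_Y\,g(c)$ equals $g(c)$ for $g\in H$, and equals $0$ otherwise. In both cases $1_Y$ commutes with $g(c)g(T)g(c)$, and so it commutes with $F$. Thus $Y$ is an $H$-tile. ∎

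**Lemma 3.** $\mu_G\circ I_H^G=\iota_*\circ\mu_H$.

*Proof.* Let $z=(X,\mathcal E,F)$ be induced from $w=(Y,\mathcal E_0,F_0)$. Take a cutoff function $c$ for the $H$-space $Y$ and extend it by zero to $X$.

For $g\notin H$, the function $g(c)$ vanishes on $Y$. So the invariant function $\int_Gg(c)^2\,dg$ equals $1$ on $Y$, and hence on all of $X$. Thus $c$ is also a cutoff function for $G$. Its projection $p$ for $G$ is its projection for $H$, extended by zero.

Extension by zero $C_c(H,\mathcal E_0)\subset C_c(G,\mathcal E)$ respects the four formulas (2). It therefore gives an isometric module map
$$U\colon(\mathcal E_0\rtimes H)\otimes_\iota(A\rtimes_rG)\to\mathcal E\rtimes G,\qquad \xi\otimes a\mapsto\xi a,$$
with $U(p\otimes1)=pU$ and $U(\tilde F_0\otimes1)=\tilde FU$.

The range of $U$ is a closed submodule containing $C_c(H,\mathcal E_0)$. It is stable under right translation by $G$, since $G$ acts by multipliers of $A\rtimes_rG$. A compact set meets only finitely many cosets $Hg$, so the range contains $C_c(G,\mathcal E_0)$.

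For every $\xi\in C_c(G,\mathcal E)$, the function $p\xi$ takes values in $c\mathcal E\subset\mathcal E_0$. So the range of $U$ contains $p(\mathcal E\rtimes G)$. Consequently $U$ restricts to a unitary
$$p(\mathcal E_0\rtimes H)\otimes_\iota(A\rtimes_rG)\ \cong\ p(\mathcal E\rtimes G)$$
that carries $p\tilde F_0p\otimes1$ to $p\tilde Fp$. The left side represents $\iota_*\mu_H[w]$ and the right side represents $\mu_G[z]$. ∎

## 4. Proof of Theorem A

The $G_n$ form an increasing open cover of $G$, so every compact subset of $G$ lies in some $G_n$. We use this twice.

First, the union of the subalgebras $A\rtimes_rG_n$ contains $C_c(G,A)$, and so is dense in $A\rtimes_rG$. By continuity of K-theory,
$$K_0(A\rtimes_rG)=\varinjlim K_0(A\rtimes_rG_n).\tag{4}$$
By Lemmas 1 and 3, induction gives a map $I$ such that the composite
$$\varinjlim K_0^{\rm top}(G_n;A)\xrightarrow{\ I\ }K_0^{\rm top}(G;A)\xrightarrow{\ \mu_G\ }\varinjlim K_0(A\rtimes_rG_n)$$
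is $\varinjlim\mu_{G_n}$.

Second, the compact set $S$ of Lemma 2 lies in some $G_n$, so $I$ is surjective.

If all $\mu_{G_n}$ are surjective, then $\mu_GI$ is surjective, and hence so is $\mu_G$. If all $\mu_{G_n}$ are injective, then $\mu_GI$ is injective. Since $I$ is surjective, $\mu_G$ is injective. ∎

The same proof applies to any directed family of open subgroups with union $G$.

## 5. Proof of Theorem B

We use the same two earlier results as [BMP]:

- Compact groups satisfy BCC. This is the Green–Julg theorem [J].
- If two groups satisfy BCC, so does their direct product [CE, Theorem 3.17].

It does not matter here whether BCC refers to all coefficient algebras or only to separable ones. Every cycle, homotopy and element of $C_c(G,A)$ is defined over a separable invariant subalgebra of $A$, so both sides of $\mu_G$ are direct limits over such subalgebras.

Fix an embedding $\mathbf G\subset GL_N$. For a finite place $v$, let $K_v=\mathbf G(k_v)\cap GL_N(\mathcal O_v)$, which is compact and open in $\mathbf G(k_v)$. Exhaust the set of places by finite sets $\Sigma_1\subset\Sigma_2\subset\cdots$ that contain the archimedean places. By definition, $\mathbf G(\mathbb A)$ is the ascending union of the open subgroups
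$$G_n=\prod_{v\in\Sigma_n}\mathbf G(k_v)\times\prod_{v\notin\Sigma_n}K_v .$$
Each $G_n$ is the product of a compact group and finitely many groups that satisfy BCC, so it satisfies BCC. Now apply Theorem A to each $\mathbf G(\mathbb A)$-$C^*$-algebra. ∎

Since BCC passes to closed subgroups [CE, Theorem 2.5], the discrete subgroup $\mathbf G(k)\subset\mathbf G(\mathbb A)$ also satisfies BCC under the same hypothesis. This recovers [BMP, Theorem 1.3].
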